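\documentclass[a4paper]{article}

\usepackage{microtype}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pred}[1]{\mathsf{#1}}
\newcommand{\DTIME}{\mathrm{DTIME}}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\title{Windows Scheduling with a \\ Constant Number of Exact Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Windows Scheduling Problem with exact periods, a job of period $p$ has to occupy every $p$th time slot. At density one this coincides with the Pinwheel Problem. Efficient algorithms for dense instances with up to three distinct periods go back to 1989, and Jacobs and Longo asked whether an efficient algorithm exists for every constant number $k$ of distinct periods.

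We determine the complexity of this case for exact periods. If the number of jobs of each period is given in binary, the problem is in NP for every fixed $k$, it is NP-complete from some constant $k$ onwards, and it is NEXP-complete when $k$ is unbounded. If the $n$ jobs are listed one by one, we solve it in quasi-polynomial time for every fixed $k$.

We also show that quasi-polynomial time is needed unless exhaustive search can be avoided throughout NP. Running time $2^{O(\log^c n)}$ for every fixed $k$ would place NP in deterministic time $2^{O(\ell^{c+\epsilon})}$ on inputs of length $\ell$, and the converse holds without the $\epsilon$. The key step is a reduction of nearly linear length from an arbitrary language in NP to instances with constantly many periods. All lower bounds hold for dense instances on one machine, and all upper bounds hold for any number of machines, with or without migration.
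\end{abstract}

\section{Introduction}
\label{sec:intro}

We study the scheduling of unit-length jobs that recur with \emph{exact periods}. A job of period $p$ is given a start time $t$ and then occupies the slots $t + p\ZZ$. Given $k$ distinct periods $p_1,\ldots,p_k$ and $n_j$ jobs of period $p_j$, the task is to decide whether start times can be chosen so that no slot is occupied twice. This is the exact version of the \emph{Windows Scheduling Problem}, also known as Periodic Maintenance~\cite{wei83}.

In typical applications there are many jobs but few periods. A time-multiplexed channel may serve thousands of senders while offering only a handful of transmission rates, and maintenance contracts usually come with a short list of service intervals. It is therefore natural to ask for an algorithm that is efficient whenever $k$ is constant. Jacobs and Longo~\cite{jacobs14} pose this as an open problem, and they suggest their \emph{Partial Coding} interpretation of exact periods as a source of such algorithms.

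\noindent
\textbf{Problem variants.} The \emph{standard representation} of an instance lists each of the $n = \sum_j n_j$ jobs with its period. The \emph{compact representation} lists only the $2k$ numbers $p_j$ and $n_j$. In both cases numbers are written in binary. With $m$ machines and \emph{no migration}, each job is assigned to one machine, and jobs on the same machine must not share a slot. With \emph{migration}, the only requirement is that no slot is occupied by more than $m$ jobs.

The \emph{density} of an instance is $\sum_j n_j/p_j$, and a single-machine instance of density $1$ is called \emph{dense}. In the \emph{Pinwheel Problem} the periods are inexact, that is, they only bound the time between consecutive executions from above. A dense instance is feasible with inexact periods if and only if it is feasible with exact periods~\cite{holte89}. Its exact schedules are the partitions of $\ZZ$ into residue classes with the given moduli, known in number theory as exact covering systems. All our results thus apply to the dense Pinwheel Problem. Inexact periods at density below $1$ are not treated in this work.

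\noindent
\textbf{Related work.} Holte et al.~\cite{holte89} introduced the Pinwheel Problem and solved dense instances with up to three distinct periods. Instances with two distinct periods were studied further in~\cite{holte92}. Lin and Lin~\cite{lin97} proved that density $5/6$ guarantees feasibility for three distinct inexact periods, and Kawamura~\cite{kawamura24} proved this for any number of periods.

With exact periods and one machine, the standard representation is NP-complete~\cite{mok89,bar02}. Padding such instances to density $1$, as done in~\cite{bar07}, shows that dense instances in compact representation are NP-hard; see the discussion in~\cite{jacobs14}. For dense instances in standard representation, Jacobs and Longo~\cite{jacobs14} gave a conditional lower bound, Kleinberg and Mishra~\cite{kleinberg26} proved NP-hardness, and Kobayashi, Lin and Swernofsky~\cite{kobayashi26} proved strong NP-hardness. Fotakis et al.~\cite{fotakis26} recently showed that the Pinwheel Problem below density $1$ is PSPACE-complete. In all these reductions the number of distinct periods grows with the input.

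For neighboring problems, a constant number of types does help. Goemans and Rothvoss~\cite{goemans20} solve Bin Packing with constantly many item sizes in polynomial time, even in compact representation. Kanellopoulos et al.~\cite{kanellopoulos26} show that 2-Visits, a finite variant of the Pinwheel Problem, is in RP for constantly many distinct deadlines. We are not aware of an earlier hardness result for exact periods and fixed $k$, nor of an earlier quasi-polynomial algorithm for every fixed $k$.

\noindent
\textbf{Our contributions.} Our main theorem says that constantly many exact periods suffice to express any language in NP, with almost no increase in length. For every such language and every $\epsilon > 0$ there is a constant $k$ such that words of length $\ell$ can be translated into dense instances with $k$ distinct periods and $O(\ell^{1+\epsilon})$ bits in total (Theorem~\ref{thm:main}). Hence the compact representation is NP-hard for some constant $k$, in contrast to Bin Packing. For unbounded $k$ it is NEXP-complete, and so provably not in NP (Corollary~\ref{cor:nexp}).

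We complement this with upper bounds. For every fixed $k$ the compact representation is in NP, although a schedule may consist of exponentially many start times, and the standard representation can be solved in time $2^{(\log n)^{O(1)}}$ (Theorem~\ref{thm:upper}). The two directions match (Theorem~\ref{thm:exponent}). In particular, a polynomial time algorithm for every fixed $k$ exists if $\mathrm{NP} \subseteq \DTIME(2^{O(\ell)})$, and it exists only if $\mathrm{NP} \subseteq \DTIME(2^{O(\ell^{1+\epsilon})})$ for all $\epsilon>0$.

Section~\ref{sec:pc} extends Partial Coding to symbols with multiplicities. Section~\ref{sec:counting} shows that it can express \emph{counting systems}, which ask for relations having prescribed numbers of occurrences of given patterns. In Section~\ref{sec:single} we prove the main theorem by letting constantly many counts force an arbitrarily large structure. This goal resembles that of finitely forcible graph limits~\cite{cooper18}, but our mechanism is different and depends on the counts being integers. The upper bounds are given in Section~\ref{sec:multi}.

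\section{Partial Coding with Multiplicities}
\label{sec:pc}

In this section we restate the Partial Coding Problem of~\cite{jacobs14} with multiplicities. We relate it to Windows Scheduling by reductions that keep the number of distinct periods under control.

There are $d$ \emph{attributes}, and attribute $i$ takes values in $\{0,\ldots,f_i-1\}$, where $f_i \geq 1$ is its \emph{range}. A \emph{symbol} is a set $s_j$ of attributes together with a \emph{multiplicity} $n_j \geq 1$. A \emph{code} for the symbol assigns a value to each attribute in $s_j$.

\begin{definition}
Given attributes, symbols $s_1,\ldots,s_k$ and a capacity $m$, the Partial Coding Problem is to choose a multiset of $n_j$ codes for each symbol $s_j$ such that every assignment of values to all $d$ attributes extends at most $m$ of the chosen codes.
\end{definition}

The capacity is $1$ unless stated otherwise. The condition then says that any two chosen codes differ in an attribute they share.

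\begin{example}
By the Chinese Remainder Theorem, the periods $6$, $10$, $15$ correspond to attributes of ranges $2$, $3$, $5$ and to the symbols $\{1,2\}$, $\{1,3\}$, $\{2,3\}$. Any two symbols share one attribute and have to divide its values between them. So multiplicities $n_1,n_2,n_3$ are feasible if and only if there are integers $0 \leq x \leq 2$, $0 \leq y \leq 3$, $0 \leq z \leq 5$ with
$$
n_1 \leq xy, \qquad n_2 \leq (2-x)z, \qquad n_3 \leq (3-y)(5-z) .
$$
Thus $(1,2,6)$ is feasible, while $(1,2,7)$ is not.
\end{example}

The first direction is the correspondence of~\cite{jacobs14}, with attributes merged whenever they belong to the same symbols.

\begin{lemma}
\label{lem:wstopc}
For fixed $k$, a Windows Scheduling instance with $k$ distinct exact periods and $m$ machines can be transformed in polynomial time into an equivalent Partial Coding instance with $k$ symbols, the same multiplicities, and fewer than $2^k$ attributes. The capacity is $m$ with migration and $1$ without.
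\end{lemma}
\textbf{Proof.} Let $M$ be the least common multiple of the periods. By the Chinese Remainder Theorem, a residue $t$ modulo $M$ is described bijectively by its digits $\lfloor t/q^h \rfloor \bmod q$, taken over all primes $q$ and all $h \geq 0$ with $q^{h+1} \mid M$. Say that $j$ \emph{sees} this digit if $q^{h+1} \mid p_j$. The residue of $t$ modulo $p_j$ is described bijectively by the digits that $j$ sees.

For each nonempty $S \subseteq \{1,\ldots,k\}$, combine the digits seen by exactly the members of $S$ into one attribute, and put it into the symbols $s_j$ with $j \in S$. Comparing exponents of each prime shows that its range is $g/\gcd(g,l)$, where $g = \gcd\{p_j : j \in S\}$, $l = \operatorname{lcm}\{p_j : j \notin S\}$, and $l=1$ if the latter set is empty. No factoring is needed to compute this number.

Time slots modulo $M$ now correspond to assignments of all attributes, and start times modulo $p_j$ correspond to codes for $s_j$. A job occupies a slot if and only if the assignment extends the code. This settles the case with migration. Without migration, the machine is one more digit, of range $m$, which all jobs see.
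\done

For the opposite direction it is convenient to let some pairs of symbols ignore each other.

\begin{definition}
In Partial Coding with conflicts, the input also contains a graph on the symbols, and adjacent symbols are said to be in conflict. Each symbol $s_j$ must receive $n_j$ distinct codes. For two symbols in conflict, every code of one must differ from every code of the other in a shared attribute.
\end{definition}

\begin{theorem}
\label{thm:pctows}
An instance of Partial Coding with conflicts having $k$ symbols and $d$ attributes can be transformed in polynomial time into an equivalent dense Windows Scheduling instance in compact representation with $O(d+k^2)$ distinct periods. For fixed $k$ and $d$, the output length is linear in the input length.
\end{theorem}

We first complete the conflict graph and then make the ranges pairwise coprime. In both steps we have to make sure that the new attributes do not give a symbol additional codes.

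\begin{lemma}
\label{lem:waiver}
Two symbols that are not in conflict can be put in conflict, without changing feasibility, by adding three attributes of range $2$ and two symbols of multiplicity $1$. The new symbols are in conflict with all other symbols.
\end{lemma}
\textbf{Proof.} Let $s$ and $s'$ be the two symbols, and call the new attributes $e,g_1,g_2$. The new symbols are $h_1 = \{e,g_1\}$ and $h_2 = \{e,g_2\}$. We add $e,g_2$ to $s$, we add $e,g_1$ to $s'$, and we add $g_1,g_2$ to every other old symbol.

In a feasible encoding, $h_1$ and $h_2$ differ in $e$. After renaming values, $h_1$ has $e=1$, $g_1=0$, and $h_2$ has $e=0$, $g_2=0$. Since $s$ shares only $e$ with $h_1$, all its codes have $e=0$. To differ from $h_2$ they must then have $g_2=1$. Symmetrically, all codes of $s'$ have $e=1$ and $g_1=1$. Every other old symbol shares only $g_1$ with $h_1$ and only $g_2$ with $h_2$, so its codes have $g_1=g_2=1$.

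Each old symbol therefore has fixed values in the new attributes. These values distinguish $s$ from $s'$, and they distinguish no other two old codes. Dropping them gives a feasible encoding of the old instance. Conversely, appending them to a feasible encoding of the old instance gives one of the new instance.
\done

The next lemma generalizes the gadget used in~\cite{jacobs14} for attributes of range~$2$.

\begin{lemma}
\label{lem:range}
Assume that all symbols are in conflict. Let $i$ be an attribute of range $f$ that occurs in some symbol, and let $a \geq 2$ and $b > af$. Without changing feasibility, $i$ can be replaced by an attribute of range $b$ and at most one further attribute, of range $a$, if one symbol of multiplicity at most $ab$ is added.
\end{lemma}
\textbf{Proof.} In the symbols containing $i$, replace it by an attribute $\beta$ of range $b$. If these are all symbols, add the symbol $\{\beta\}$ with multiplicity $b-f$. It leaves exactly $f$ values of $\beta$ to the others, and we are done.

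Otherwise, give an attribute $\alpha$ of range $a$ to all symbols not containing $i$, and add the symbol $\{\alpha,\beta\}$ with multiplicity $(a-1)(b-f)$. A feasible encoding of the old instance carries over: the old symbols use $\alpha=0$ and their former values for $\beta$, and the new symbol takes all codes with $\alpha \geq 1$ and $\beta \geq f$.

Conversely, in a feasible encoding the new symbol avoids every value of $\alpha$ and every value of $\beta$ that an old symbol uses. At least one value of each is used. If the old symbols used two values of $\alpha$, the new symbol would have at most $(a-2)(b-1)$ codes. This is less than $(a-1)(b-f)$, because $b-1 > (a-1)(f-1)$. So the old symbols use a single value of $\alpha$, which can be dropped. The new symbol has at most $a-1$ values of $\alpha$ and thus needs at least $b-f$ values of $\beta$. At most $f$ values remain for the old symbols.
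\done

\noindent
\textbf{Proof of Theorem~\ref{thm:pctows}.} Delete attributes that occur in no symbol. At most $\binom{k}{2}$ applications of Lemma~\ref{lem:waiver} make the conflict graph complete. Then apply Lemma~\ref{lem:range} once to each attribute present at that point. Each time, take the next two unused primes, let $a$ be the first, and let $b$ be the least power of the second that exceeds $af$. We arrive at $O(d+k^2)$ symbols and attributes, and the ranges are pairwise coprime.

For each symbol $s_j$ create $n_j$ jobs of period $p_j = \prod_{i \in s_j} f_i$. By the Chinese Remainder Theorem, start times modulo $p_j$ correspond to codes, and two jobs share a slot if and only if their codes agree in all shared attributes. So the scheduling instance is equivalent.

Finally, let $M$ be the product of all ranges. Any feasible schedule leaves exactly $M - \sum_j n_j M/p_j$ residue classes modulo $M$ unoccupied. If this number is negative, output the infeasible dense instance with periods $2,3,6$. Otherwise add that many jobs of period $M$, as in~\cite{bar07}, which gives an equivalent dense instance. Every number produced has polynomially many bits. For fixed $k$ and $d$, there are constantly many such numbers, each bounded by a fixed polynomial in the largest input number.
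\done

\section{Counting Systems}
\label{sec:counting}

A multiplicity only demands that enough codes are available. We now show that such demands can prescribe exactly how often a pattern occurs in a family of unknown relations.

\begin{definition}
A counting system consists of nonempty finite sets $X_1,\ldots,X_d$, called sorts, of relation symbols, and of conditions. Each relation symbol $R$ has a scope $S_R \subseteq \{1,\ldots,d\}$. Each condition is a nonempty conjunction of literals $R$ or $\neg R$, together with a count $N$ between $0$ and $\prod_i |X_i|$.

A solution interprets each $R$ as a subset of $\prod_{i \in S_R} X_i$ such that, for every condition, exactly $N$ tuples of $X_1 \times \cdots \times X_d$ satisfy the conjunction. Here a tuple satisfies $R$ if its projection to $S_R$ belongs to $R$.
\end{definition}

The sorts are given by their sizes, and sizes and counts are written in binary. The \emph{shape} of a system is everything except these numbers. Note that a condition can refer to only one element of each sort.

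\begin{example}
Take two sorts, a relation symbol $R_1$ on the first, a relation symbol $R_2$ on the second, and the condition $R_1 \wedge R_2$ with count $N$. This system is solvable if and only if $N = xy$ for integers $0 \leq x \leq |X_1|$ and $0 \leq y \leq |X_2|$.
\end{example}

\begin{theorem}
\label{thm:counting}
A counting system can be transformed in polynomial time into a dense Windows Scheduling instance in compact representation that is feasible if and only if the system is solvable. For systems of a fixed shape, the number of distinct periods is bounded by a constant, and the output length is linear in the input length.
\end{theorem}
\textbf{Proof.} By Theorem~\ref{thm:pctows} it suffices to construct an instance of Partial Coding with conflicts. Each sort $X_i$ becomes an attribute of range $|X_i|$, and there is an attribute $\pi$ of range $2$. We add a symbol $\{\pi\}$ of multiplicity $1$, called the \emph{pin} of $\pi$, and we name the values so that its code is $\pi=1$.

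For each relation symbol $R$, let $F_R = \prod_{i \in S_R} |X_i|$. We add two symbols $R^+$ and $R^-$ that are in conflict with each other. Both have the attributes $S_R \cup \{\pi\}$ and multiplicity $F_R$, so together they use each of the $2F_R$ possible codes exactly once. We interpret $R$ as the set of all $x$ such that $(x,\pi=0)$ is a code of $R^+$. Every interpretation of $R$ can be obtained, because the codes with $\pi=1$ can be distributed in the complementary way.

Now consider a condition $L_1 \wedge \cdots \wedge L_q$ with count $N$. Let $\gamma_0$ be this conjunction, and let
$$
\gamma_h = L_1 \wedge \cdots \wedge L_{h-1} \wedge \neg L_h \qquad \text{for } h=1,\ldots,q .
$$
Every tuple satisfies exactly one of $\gamma_0,\ldots,\gamma_q$. We add an attribute $\sigma$ of range $q+1$ and the following symbols.

\emph{Pins.} There are $q+1$ symbols $\{\sigma\}$ of multiplicity $1$, pairwise in conflict and numbered $0,\ldots,q$. We name the values so that pin $h$ has the code $\sigma=h$.

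\emph{Blockers.} For each $h$ and each literal of $\gamma_h$, say on the relation symbol $R$, there is a symbol with attributes $S_R \cup \{\pi,\sigma\}$ and multiplicity $F_R$. It is in conflict with all pins of $\sigma$ except pin $h$. It is also in conflict with $R^+$ if the literal is $R$, and with $R^-$ if the literal is $\neg R$. In the first case exactly $F_R$ codes are left for it, namely the codes of $R^-$ extended by $\sigma=h$. In the second case the same holds with $R^+$. So it can always be encoded, and it has to take all these codes.

\emph{Readers.} Two symbols contain all sorts, $\pi$ and $\sigma$. Both are in conflict with the pin of $\pi$ and with all blockers of this condition. The first has multiplicity $N$ and is in conflict with pins $1,\ldots,q$. The second has multiplicity $\prod_i |X_i| - N$ and is in conflict with pin $0$. A reader of multiplicity $0$ is omitted.

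A code $(x,\pi=0,\sigma=h)$ avoids all blockers if and only if $x$ satisfies $\gamma_h$. Hence the first reader has one available code for each tuple satisfying $\gamma_0$, and the second has one for each remaining tuple. Both can be encoded if and only if exactly $N$ tuples satisfy $\gamma_0$.

There are no further conflicts, so the instance is feasible if and only if the system is solvable. The numbers of symbols and attributes are polynomial in the size of the shape. Each multiplicity is at most the product of the sort sizes.
\done

This already determines the complexity of the compact representation for an unbounded number of periods.

\begin{corollary}
\label{cor:nexp}
Windows Scheduling with exact periods in compact representation is NEXP-complete, even for dense single-machine instances.
\end{corollary}
\textbf{Proof.} The number of jobs and the least common multiple of the periods are at most exponential in the input length. So in every variant a schedule can be guessed and checked in exponential time.

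For hardness we use dependency quantified Boolean formulas. Such a formula has universal variables $x_1,\ldots,x_d$, existential variables that each come with a subset of the universal ones, and a set of clauses. It is true if every existential variable can be chosen as a function of its subset so that all clauses hold for all values of $x_1,\ldots,x_d$. Deciding this is NEXP-complete~\cite{peterson01}.

Represent $x_i$ by a sort of size $2$ and a relation symbol on that sort. A condition with count $2^{d-1}$ makes this relation hold for exactly one of the two elements. Represent each existential variable by a relation symbol whose scope is its subset. For each clause, give count $0$ to the conjunction of its negated literals. The system is solvable if and only if the formula is true, and Theorem~\ref{thm:counting} applies.
\done

\section{Single-machine Windows Scheduling}
\label{sec:single}

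In this section we prove the main result.

\begin{theorem}
\label{thm:main}
For every language $\mathcal{L}$ in NP and every $\epsilon>0$ there are a constant $k$ and a polynomial time algorithm with the following property. It maps each word $w$ of length $\ell$ to a dense Windows Scheduling instance with at most $k$ distinct periods, whose compact representation has $O(\ell^{1+\epsilon})$ bits, and which is feasible if and only if $w \in \mathcal{L}$.
\end{theorem}

\begin{corollary}
\label{cor:nphard}
There is a constant $k_0$ such that Windows Scheduling in compact representation is NP-hard for dense instances with at most $k_0$ distinct periods.
\end{corollary}

By Theorem~\ref{thm:counting} we need a counting system of fixed shape. Such a system contains only constantly many numbers, and it has no way to refer to individual elements. We nevertheless force every sort to split into many \emph{classes} of prescribed sizes.

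The idea is as follows. Suppose that some classes are established and that the remaining elements are few. Let each remaining element $z$ point to a pair of classes, and count the triples $(x,y,z)$ in which $z$ points to the classes of $x$ and $y$. If the products of the established class sizes are far apart, the digits of this one count reveal how many elements point to each pair. This establishes quadratically many new classes. They serve the same purpose in the next round, in which further digits of the same count are read. Once there are enough classes, another count can spell out the word $w$.

We begin with the description of $\mathcal{L} \subseteq \{0,1\}^*$ that the classes will carry. Fix an integer $r \geq 2$ with $6/r \leq \epsilon$, and let $u = \max\{2,\lceil \ell^{1/r} \rceil\}$. On the set $A=\{0,\ldots,u-1\}$ we define five \emph{input relations}. The unary relations $\pred{first}$ and $\pred{last}$ hold for $0$ and for $u-1$, respectively, and $\pred{succ}$ is the successor relation. The $r$-ary relations $\pred{zero}$ and $\pred{one}$ hold for $(i_1,\ldots,i_r)$ if $w$ has the respective letter at position $\sum_a i_a u^{a-1}$, where positions start at $0$. The following is a standard form of Fagin's theorem~\cite{fagin74}.

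\begin{lemma}
\label{lem:fagin}
There is a universal first-order sentence $\psi$, depending only on $\mathcal{L}$ and $r$, that uses equality, the input relations and some witness relations, such that $w \in \mathcal{L}$ if and only if the witness relations can be chosen on $A$ so that $\psi$ holds. No atom of $\psi$ contains a variable twice.
\end{lemma}
\textbf{Proof.} Take a nondeterministic one-tape machine for $\mathcal{L}$ that halts within polynomial time and then repeats its last configuration. Since $u \geq 2$ and $\ell \leq u^r$, it halts in fewer than $u^q$ steps for some constant $q \geq r$. Number time steps and tape cells by $q$-tuples over $A$. Introduce a $2q$-ary witness relation for each possible content of a cell. For the cell under the head, the content includes the state and the chosen transition.

Being the first $q$-tuple, the last one, or the successor of another one can be expressed without quantifiers. So universal sentences can state that each cell has exactly one content, that the first configuration is the initial one for $w$, that each configuration follows from the preceding one, and that the last one contains no state other than the accepting state. Finally, a repeated occurrence of a variable $x$ in an atom can be replaced by a new variable $x'$ under the premise $x=x'$.
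\done

The classes will be named by binary trees. Let
$$
T_0 = \{\bullet\}, \qquad T_j = \{\bullet\} \cup \{(s,t) : s,t \in T_{j-1}\} ,
$$
so that $|T_j| = |T_{j-1}|^2+1$. \emph{Level} $0$ is $T_0$, and level $j$ is $T_j \setminus T_{j-1}$. Let $J$ be the first level with at least $u$ trees. We keep exactly $u$ trees of level $J$, identify them with the elements of $A$, and put $T = T_{J-1} \cup A$. At least half of $T_j$ lies on level $j$, and hence $|T_{J-1}| < 2u$.

For $j<J$, let $K_j$ be one more than the size of level $j$, and number the trees of this level from $1$ to $K_j-1$. Define
$$
B_{J-1} = 2^{3u^r}, \qquad B_{j-1} = B_j^{\,3K_j^2} \quad \text{for } j=J-1,\ldots,1 .
$$
For the $i$th tree $t$ of a level $j<J$ let
$$
U(t) = B_j^{\,i}, \qquad V(t) = B_j^{\,iK_j} .
$$
We also put $U(*)=V(*)=1$ for an extra name $*$.

Each tree of $T$ receives a \emph{weight} for each index $a=1,2,\ldots$, which will be the size of its class in sort $X_a$. For $t \in T_{J-1}$, the weight $W_a(t)$ is $U(t)$ if $a$ is odd and $V(t)$ if $a$ is even. For $i \in A$, the weight $W_a(i)$ is $2^{iu^{a-1}}$ if $a \leq r$ and $2^i$ otherwise.

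\begin{lemma}
\label{lem:weights}
For all $a$ and all $j<J$ the following holds.
\begin{enumerate}
\item[(a)] The weights $W_a(t)$ of the trees $t \in T$ on levels greater than $j$ sum to less than $B_j^{1/3}$.
\item[(b)] The products $U(s)V(t)$ with $s,t \in T_j \cup \{*\}$ are pairwise distinct powers of $B_j$.
\item[(c)] The sum $\sum_{t \in T} W_a(t)$ has $O(u^{r+6})$ bits.
\end{enumerate}
\end{lemma}
\textbf{Proof.} The weights on $A$ are distinct powers of $2$ below $2^{u^r}$, which gives (a) for $j=J-1$. Assume (a) for some $j$. The weights on level $j$ are distinct powers $B_j^e$ with $1 \leq e < K_j^2$, and the weights on greater levels sum to less than $B_j$. Together they sum to less than $B_j^{K_j^2}$. For $j \geq 1$ this is (a) for $j-1$. For $j=0$ it shows that the total weight is less than $B_0^4$.

For (b), write $U(s)V(t) = \prod_{h \leq j} B_h^{e_h}$ with $e_h = i + K_h i'$. Here $i$ is the number of $s$ if $s$ lies on level $h$ and $0$ otherwise, and $i'$ is defined likewise for $t$. Every $B_h$ with $h \leq j$ is a power of $B_j$. Since $e_h < K_h^2$ and $\log B_{h-1} = 3K_h^2 \log B_h$, the logarithm of the product determines all $e_h$. These in turn determine $s$ and $t$.

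For (c), let $\tau = |T_{J-1}|$. We have $K_j \leq |T_j|$ for $j \geq 1$, and $|T_j| \geq |T_{j-1}|^2$ gives $\prod_{j=1}^{J-1} |T_j| \leq \tau^2$. Moreover $\tau \geq 2^{J-1}$, so $3^{J-1} \leq \tau^2$. Therefore
$$
\log_2 B_0 = 3u^r \prod_{j=1}^{J-1} 3K_j^2 \leq 3u^r \tau^6 = O(u^{r+6}) .
$$
The claim follows from the bound $B_0^4$ on the total weight.
\done

We now define the counting system. It has a constant number $d$ of sorts, fixed below, with $|X_a| = \sum_{t \in T} W_a(t)$. A tuple of elements is \emph{scattered} if its entries come from pairwise different sorts. A \emph{predicate} of arity $h$ is a family of relation symbols, one for each sequence of $h$ different sorts. It is thus defined on exactly the scattered $h$-tuples.

There are unary predicates $\pred{root}$ and $\pred{univ}$, binary predicates $\pred{left}$, $\pred{right}$ and $\pred{eq}$, and one predicate for each input relation and each witness relation. If $\pred{left}(x,z)$ holds, we call $x$ a \emph{left parent} of $z$, and right parents are defined in the same way. The following axioms are required for all scattered tuples of values of their variables.
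\begin{enumerate}
\item[(A1)] If $\pred{root}(x)$ and $\pred{root}(x')$, then $\pred{eq}(x,x')$.
\item[(A2)] If $x$ is a left parent and $y$ is a right parent of both $z$ and $z'$, then $\pred{eq}(z,z')$.
\item[(A3)] If $\pred{root}(z)$, then $x$ is neither a left nor a right parent of $z$.
\item[(A4)] If $x$ and $x'$ are both left parents or both right parents of $z$, then $\pred{eq}(x,x')$.
\item[(A5)] If $\pred{eq}(x,x')$, then $R(\ldots,x,\ldots)$ and $R(\ldots,x',\ldots)$ are equivalent, for every predicate $R$ and every argument position.
\item[(A6)] The sentence $\psi$ holds, with its variables restricted to $\pred{univ}$ and with $\pred{eq}$ in place of equality.
\end{enumerate}
We choose $d$ to be at least three times the largest arity and at least the number of variables of every axiom. In particular $d \geq 3r \geq 6$. To express an axiom, write it in conjunctive normal form. Then, for every assignment of different sorts to its variables, give count $0$ to the negation of each clause.

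In the \emph{intended model}, sort $X_a$ consists of $W_a(t)$ copies of each tree $t \in T$. The predicate $\pred{root}$ holds for copies of $\bullet$, and $\pred{univ}$ holds for copies of trees in $A$. The left and right parents of a copy of $(s,t)$ are the copies of $s$ and of $t$, respectively, in the other sorts. The predicate $\pred{eq}$ relates copies of the same tree. Input and witness relations are inherited from $A$ and are false elsewhere. For any choice of witness relations, this model satisfies (A1)--(A5).

The remaining conditions require the following numbers to be the same as in the intended model.
\begin{enumerate}
\item[(C1)] For each sort, the number of its elements satisfying $\pred{root}$.
\item[(C2)] For each sort $X_c$, the number of triples $(x,y,z) \in X_a \times X_b \times X_c$ with $\pred{left}(x,z)$ and $\pred{right}(y,z)$. Here $a$ is a fixed odd index and $b$ a fixed even index, both different from $c$.
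\item[(C3)] The number of elements of $X_1$ satisfying $\pred{univ}$.
\item[(C4)] For each input relation $R$, of arity $h$, the number of tuples in $X_1 \times \cdots \times X_h$ that satisfy $R$ and have all entries in $\pred{univ}$.
\end{enumerate}
Each of these becomes a condition after multiplying the number by the sizes of the sorts not involved. The numbers do not depend on the witness relations. They can be computed in polynomial time, being sums of polynomially many products of weights.

Given a solution, we define the \emph{class} $[t]$ of a tree recursively. The class $[\bullet]$ consists of the elements satisfying $\pred{root}$. The class $[(s,t)]$ consists of the elements with a left parent in $[s]$ and a right parent in $[t]$. The next lemma is the core of the proof.

\begin{lemma}
\label{lem:forcing}
In every solution, the classes $[t]$ with $t \in T$ partition the elements, and $|[t] \cap X_a| = W_a(t)$ for all $a$. Two elements of different sorts satisfy $\pred{eq}$ if and only if they lie in the same class.
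\end{lemma}
\textbf{Proof.} We show by induction on $j=0,\ldots,J$ that the trees $t \in T$ on levels at most $j$ have these properties.
\begin{enumerate}
\item[(i)] Their classes are pairwise disjoint.
\item[(ii)] If $x \in [t]$ and $x'$ has another sort, then $\pred{eq}(x,x')$ holds if and only if $x' \in [t]$.
\item[(iii)] $|[t] \cap X_a| = W_a(t)$ for all $a$. In particular, $[t]$ meets every sort.
\end{enumerate}
For $j=J$ the classes then exhaust the sorts, by the choice of $|X_a|$, and the lemma follows. For $j=0$, property (ii) follows from (A1) and (A5), and (iii) follows from (C1). Now assume the properties for some $j<J$. We first observe:
\begin{enumerate}
\item[($\dagger$)] If $z$ has a left parent $x \in [s]$ with $s \in T_j$, then the left parents of $z$ are exactly the elements of $[s]$ outside the sort of $z$. The same holds for right parents.
\end{enumerate}
Indeed, let $x'$ lie outside the sort of $z$, and suppose first that its sort also differs from that of $x$. If $x' \in [s]$, then it is a left parent by (ii) and (A5). If it is a left parent, then $x' \in [s]$ by (A4) and (ii). If $x'$ and $x$ have the same sort, replace $x$ by an element of $[s]$ from a third sort. This element is a left parent by the first case, and the first case applies again.

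By ($\dagger$) and (i), an element lies in at most one class $[(s,t)]$ with $s,t \in T_j$. By (A3), none of these classes meets $[\bullet]$. This proves (i) for $j+1$.

For (ii), let $z \in [(s,t)]$ with $s,t \in T_j$, and let $z'$ have another sort. Choose $x \in [s]$ and $y \in [t]$ from two further sorts. By ($\dagger$), they are a left and a right parent of $z$. If $z' \in [(s,t)]$, they are parents of $z'$ as well, and (A2) gives $\pred{eq}(z,z')$. Conversely, if $\pred{eq}(z,z')$, then they are parents of $z'$ by (A5), so $z' \in [(s,t)]$.

It remains to prove (iii). Call an element \emph{old} if it lies in the class of a tree in $T_j$, and \emph{new} otherwise. By the induction hypothesis and Lemma~\ref{lem:weights}(a), every sort has fewer than $B_j^{1/3}$ new elements. Fix a sort $X_c$ and consider the triples $(x,y,z)$ counted in (C2).

An element $z \in [\bullet]$ lies in no such triple. By ($\dagger$), an old element $z \in [(s,t)]$ lies in exactly $U(s)V(t)$ of them. So the number of triples with $z$ old is the same as in the intended model. By (C2), so is the number $N'$ of triples with $z$ new.

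By ($\dagger$), the left parents in $X_a$ of a new element either form a complete set $[s] \cap X_a$ with $s \in T_j$, or they are all new. The same is true of its right parents in $X_b$. Grouping the triples accordingly, we get
\begin{equation}
\label{eq:digits}
N' = \sum_{s,t \in T_j \cup \{*\}} \kappa(s,t)\, U(s) V(t)
\end{equation}
with the following coefficients. For $s,t \in T_j$, the number $\kappa(s,t)$ counts the new elements of $[(s,t)] \cap X_c$. The number $\kappa(s,*)$ counts the pairs $(y,z) \in X_b \times X_c$ of new elements such that $y$ is a right parent of $z$ and the left parents of $z$ lie in $[s]$. The number $\kappa(*,t)$ is defined symmetrically, and $\kappa(*,*)$ counts those triples of (C2) that consist of three new elements.

Each coefficient counts tuples of at most three new elements from given sorts, so it is less than $B_j$. By Lemma~\ref{lem:weights}(b), Equation~(\ref{eq:digits}) is therefore the base $B_j$ representation of $N'$. The same equation and bounds hold in the intended model, so the coefficients in the two structures are equal.

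Now let $(s,t) \in T$ lie on level $j+1$. By (i) for $j+1$, all elements of its class are new. Hence $|[(s,t)] \cap X_c| = \kappa(s,t)$, and in the intended model this coefficient is $W_c((s,t))$.
\done

\noindent
\textbf{Proof of Theorem~\ref{thm:main}.} If $w \in \mathcal{L}$, then the intended model with the witness relations of Lemma~\ref{lem:fagin} is a solution of the counting system.

Conversely, consider any solution. We claim that the value of a predicate on a scattered tuple depends only on the classes of the entries. Given two scattered $h$-tuples with the same classes, choose a third one from $h$ sorts used by neither. This is possible since $d \geq 3h$ and every class meets every sort. Either of the two tuples can be turned into the third by exchanging one entry at a time. By Lemma~\ref{lem:forcing} and (A5), no exchange alters the value of the predicate. So every predicate induces a relation on $T$, and $\pred{eq}$ induces equality.

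The number in (C3) is the sum of $W_1(t)$ over the trees in $\pred{univ}$. These weights are distinct powers of $2$, so $\pred{univ}$ is exactly $A$. For an input relation $R$ of arity $h \leq r$, the number in (C4) is then
$$
\sum_{(i_1,\ldots,i_h) \in R \cap A^h} 2^{\,i_1 + i_2u + \cdots + i_hu^{h-1}} .
$$
Different tuples contribute different powers of $2$, so $R$ coincides on $A$ with the input relation defined by $w$. Every tuple over $A$ of length at most $d$ is represented by a scattered tuple. Thus (A6) shows that $\psi$ holds on $A$, and $w \in \mathcal{L}$ by Lemma~\ref{lem:fagin}.

The shape of the system depends only on $\mathcal{L}$ and $r$. By Lemma~\ref{lem:weights}(c), its sizes and counts have $O(u^{r+6}) = O(\ell^{1+\epsilon})$ bits. Theorem~\ref{thm:counting} turns it into the required scheduling instance.
\done

\section{Multi-machine Windows Scheduling}
\label{sec:multi}

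We turn to upper bounds, which we prove for any number of machines. With migration, the problem is co-NP-hard in general~\cite{jacobs14}. For a constant number of periods it has short certificates.

\begin{theorem}
\label{thm:upper}
Fix $k$, and consider Windows Scheduling with at most $k$ distinct exact periods, on any number of machines, with or without migration. In compact representation the problem is in NP. In standard representation it can be solved in time $2^{O((\log n)^{2^k})}$ plus a polynomial in the input length.
\end{theorem}

The certificate groups the values of each attribute into a few classes, and it treats all values of a class alike.

\begin{definition}
A weighted encoding of a Partial Coding instance with capacity $m$ consists of a set $C_i$ of classes for each attribute, positive integer weights $w_i$ on $C_i$ that sum to $f_i$, and a function $a_j : \prod_{i \in s_j} C_i \to \{0,\ldots,m\}$ for each symbol. It must satisfy
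\begin{align}
\sum_{j=1}^k a_j(c|_{s_j}) &\leq m && \text{for all } c \in C_1 \times \cdots \times C_d , \label{eq:cap} \\
\sum_{c \in \prod_{i \in s_j} C_i} a_j(c) \prod_{i \in s_j} w_i(c_i) &\geq n_j && \text{for } j=1,\ldots,k . \label{eq:demand}
\end{align}
\end{definition}

To bound the number of classes we apply the exchange argument of Eisenbrand and Shmonin~\cite{eisenbrand06} to one attribute at a time. For real weights, Carath\'eodory's theorem has been used in the same manner by Rosset, Gisin and Wolfe~\cite{rosset18}.

\begin{lemma}
\label{lem:compress}
Let $f \geq 2$ be an upper bound on the capacity and on all ranges. A Partial Coding instance with $k$ symbols and $d$ attributes is feasible if and only if it has a weighted encoding with $|C_i| \leq (k+1)(d+2)\log_2 f$ for all $i$.
\end{lemma}
\textbf{Proof.} Given a weighted encoding, divide the values of each attribute into classes whose sizes are the weights. For symbol $s_j$, choose each code $a_j(c)$ times, where $c$ is the tuple of classes of its values. By (\ref{eq:cap}) the capacity is respected. By (\ref{eq:demand}) there are enough codes, and surplus codes can be discarded.

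Conversely, a feasible encoding is a weighted encoding in which all weights are $1$. Take a weighted encoding with the smallest total number of classes, and fix an attribute $i$. The sum of the weights $w_i$ is a linear form in these weights. So is the left-hand side of (\ref{eq:demand}) for each symbol containing $i$, when everything else is held fixed. For a class $c \in C_i$, let $v(c)$ be the vector of coefficients of $w_i(c)$ in these at most $k+1$ forms. Its entries are integers between $0$ and $mf^{d-1} \leq f^d$.

Since $|C_i| \leq f$, the sums of $v$ over subsets of $C_i$ take at most $(f^{d+1}+1)^{k+1} \leq f^{(k+1)(d+2)}$ values. If $|C_i|$ exceeded the claimed bound, two different subsets would have the same sum. Removing their intersection, we may assume that they are disjoint. They have equal size, because one entry of $v$ is always $1$, and so both are nonempty.

Let $\lambda$ be the smallest weight in the first subset. Subtract $\lambda$ from the weights in the first subset and add it to those in the second. All the linear forms keep their values, and the symbols not containing $i$ are unaffected. Deleting the classes of weight $0$ preserves (\ref{eq:cap}) and (\ref{eq:demand}). This gives a weighted encoding with fewer classes, a contradiction.
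\done

\noindent
\textbf{Proof of Theorem~\ref{thm:upper}.} Apply Lemma~\ref{lem:wstopc}, so that $d < 2^k$. The weighted encoding of Lemma~\ref{lem:compress} consists of $O((\log f)^d)$ numbers of size at most $f$. It can be written with $O((\log f)^{2^k})$ bits and verified in polynomial time. This proves membership in NP.

An encoding has only $n$ codes, so it uses at most $n$ values of each attribute. Every range larger than $n$ can therefore be replaced by $n$ without changing feasibility. The same is true of the capacity. We may then take $f = \max\{n,2\}$ and try all certificates.
\done

Together with Corollary~\ref{cor:nphard}, this shows that the compact representation is NP-complete for every fixed $k \geq k_0$.

The standard representation behaves differently. For fixed $k$, the preceding proof shrinks an instance to $O(\log n)$ bits, and the result can be written in unary in polynomial time. A unary language is not NP-hard unless $\mathrm{P}=\mathrm{NP}$~\cite{berman78}, so neither is this problem. Its complexity is tied instead to the cost of simulating NP deterministically.

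\begin{theorem}
\label{thm:exponent}
Let $c \geq 1$. Call a problem in standard representation $c$-solvable if it can be solved in time $2^{O(\log^c n)}$ plus a polynomial in the input length.
\begin{enumerate}
\item[(a)] If $\mathrm{NP} \subseteq \DTIME(2^{O(\ell^c)})$, then for every fixed $k$ all variants in Theorem~\ref{thm:upper} are $c$-solvable.
\item[(b)] If for every fixed $k$ the dense single-machine problem with at most $k$ distinct periods is $c$-solvable, then $\mathrm{NP} \subseteq \DTIME(2^{O(\ell^{c+\epsilon})})$ for every $\epsilon>0$.
\end{enumerate}
\end{theorem}
\textbf{Proof.} For (a), reduce in polynomial time to a Partial Coding instance of $O(\log n)$ bits, as in the proof of Theorem~\ref{thm:upper}. By Lemma~\ref{lem:compress}, the feasible Partial Coding instances with at most $k$ symbols and fewer than $2^k$ attributes form a language in NP. By assumption, the reduced instance can be decided in time $2^{O(\log^c n)}$.

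For (b), take a language in NP and apply Theorem~\ref{thm:main} with $\epsilon/c$ in place of $\epsilon$. The number of jobs and all periods are at most $2^{O(\ell^{1+\epsilon/c})}$. Write out the standard representation, and run the assumed algorithm for the resulting constant $k$. This takes time $2^{O(\ell^{c+\epsilon})}$.
\done

For $c=1$, being $c$-solvable means being solvable in polynomial time. So if some language in NP cannot be decided in time $2^{O(\ell^{1+\epsilon})}$, for some $\epsilon>0$, then there is a constant $k$ for which no polynomial time algorithm exists. The bound on the periods in the proof shows that no pseudo-polynomial algorithm exists either. If no fixed $c$ satisfies $\mathrm{NP} \subseteq \DTIME(2^{O(\ell^c)})$, then the exponent of $\log n$ in Theorem~\ref{thm:upper} has to grow with $k$. These hypotheses are not known to follow from $\mathrm{P} \neq \mathrm{NP}$, but part (a) shows that hypotheses of this kind are necessary.

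\section{Summary and Conclusion}

We have classified Windows Scheduling with exact periods, and with it the dense Pinwheel Problem, for a constant number of distinct periods. In compact representation the problem is NP-complete from some constant onwards, and it becomes NEXP-complete when the number of periods is unbounded. In standard representation it is solvable in quasi-polynomial time. The exponent that is needed over all constants $k$ equals the exponent needed to decide all of NP deterministically, up to an arbitrarily small~$\epsilon$.

The constant $k_0$ produced by our proof is large, and we have not tried to optimize it. It would be interesting to know the smallest number of periods that makes the compact representation NP-hard. We also do not know whether Theorem~\ref{thm:main} holds with $\epsilon=0$. If it does, then polynomial time algorithms for all fixed $k$ exist exactly when $\mathrm{NP} \subseteq \DTIME(2^{O(\ell)})$. Finally, our upper bounds rely on unit lengths, and we leave open whether they extend to constantly many job types with arbitrary lengths.

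\end{document}
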